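\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\d{\partial}
\def\tA{\widetilde{A}}
\def\tH{\widetilde{H}}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\pagestyle{plain}

\title{Legendrian Whitehead Doubles and Contact Homology Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53D42; Secondary 57K33, 16E45.}

\begin{abstract}
We show that the contact homology of a Legendrian knot in standard
contact $\R^3$ need not be finitely generated as an algebra, and that it
does not determine the Chekanov DGA up to quasi-isomorphism, even for a
knot and its Legendrian mirror.  Both facts come from a formula for the
contact homology of a Whitehead double.
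\end{abstract}


\maketitle

The {\it contact homology} of a Legendrian knot $\Lambda$ in standard
contact $\R^3$ is the homology $H_*(\Lambda)$ of its Chekanov
differential graded algebra $A(\Lambda)$ \cite{Che}.  We work over
$\F=\Z/2$, and all of our knots have Maslov number zero, so that these
algebras are $\Z$-graded.  Two DGAs are {\it quasi-isomorphic} if they
are joined by a chain of DGA maps inducing isomorphisms on homology, and
a DGA is {\it formal} if it is quasi-isomorphic to its own homology.

The DGA of the Legendrian mirror $M(\Lambda)$ is the opposite algebra of
$A(\Lambda)$.  Ng \cite{Ng1} answered a question of Fuchs and Tabachnikov
\cite{FT} by using the product on $H_*$ to tell a knot from its mirror.
It is natural to ask how far this invariant goes.  The algebra
$A(\Lambda)$ is finitely generated; is its homology?  Does the homology
determine $A(\Lambda)$ up to quasi-isomorphism?  Both would be true if
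$A(\Lambda)$ were always formal.  Few contact homology algebras have been
computed, but Casals and Simons \cite{CS} recently showed that, for the
rainbow closure of any positive braid, the homology of the DGA with base
points is concentrated in degree zero.  That DGA is therefore formal, with
finitely generated homology.  (Nontrivial Massey products have been found
in {\it linearized} contact cohomology, where they can distinguish mirrors
\cite{CEKSW}.  These do not obstruct formality of the DGA itself.)

We will show that both questions have negative answers, by computing the
entire contact homology algebra for a large class of Whitehead doubles.
The augmentations and linearized homology of Whitehead doubles were
studied by Sivek \cite{Siv}.  Our first counterexample is an analogue of
Lemaire's finite complex whose loop space homology is not finitely
generated \cite{Lem}.

We describe knots by fronts in {\it plat} position.  Such a front has $2m$
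strands, numbered from the top, with strands $2j-1$ and $2j$ joined by a
cusp at each end.  It is specified by a word $w$, read from left to right,
in which $\sigma_k$ denotes a crossing of strands $k$ and $k+1$.  We need
the trefoil $T=\sigma_2^3$ on four strands, and the knot
\[
K=\sigma_2\,\sigma_4\,\sigma_3^2\,\sigma_5\,\sigma_4\,\sigma_2^2\,
\sigma_1^3\,\sigma_2
\]
on six strands.  The {\it connected sum} $\Lambda\#\Lambda'$ is obtained
by placing $\Lambda$ above $\Lambda'$ and inserting one crossing
$\sigma_{2m}$ at the far left.  The {\it Whitehead double} $W(\Lambda)$ is
the plat on $4m$ strands with word
\[
\sigma_2\;\omega\;\widehat{w}\;\omega,\qquad
\omega=\sigma_2\sigma_6\cdots\sigma_{4m-2},
\]
where $\widehat w$ is obtained from $w$ by replacing each $\sigma_k$ with
$\sigma_{2k}\sigma_{2k-1}\sigma_{2k+1}\sigma_{2k}$.  The word
$\omega\widehat w\omega$ gives two vertically displaced copies of
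$\Lambda$, and the extra crossing joins them with a clasp.  A strand of
$\Lambda$ with Maslov potential $\mu$ becomes a pair of strands with
potentials $\mu+1$ and $\mu$, so $W(\Lambda)$ is a knot with Maslov number
zero.

Let $\tA(\Lambda)$ be the DGA of $\Lambda$ with a base point, in the
version where the invertible base point variable $t$ does not commute with
the other generators \cite{NR}, and let $\tH(\Lambda)$ be its homology.
Define commutative rings, in degree zero, by
\[
R=\F[p,q],\qquad f=1+pq,\qquad L=R/(f)=\F[t,t^{-1}],\qquad t=p.
\]
For a graded $L$-bimodule $N$, let
\[
\mathcal{T}(N)=R\oplus N\oplus(N\otimes_LN)\oplus
(N\otimes_LN\otimes_LN)\oplus\cdots
\]
be its tensor algebra over $R$, with the degrees in each factor $N$
lowered by one.

\begin{theorem}\label{formula}
Suppose that $L\to\tH(\Lambda)$ is injective, and that its cokernel $N$ is
torsion-free as a left $L$-module.  Then
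$H_*(W(\Lambda))\cong\mathcal{T}(N)$ as graded algebras.
\end{theorem}

Thus the homology of the double does not see the product on
$\tH(\Lambda)$, apart from multiplication by powers of $t$.

\begin{theorem}\label{infinite}
The contact homology of the Whitehead double $W(T)$ of the trefoil is not
finitely generated as an algebra, and $A(W(T))$ is not formal.
\end{theorem}

\begin{theorem}\label{mirror}
{\rm (a)} The knot $W(T\#(K\#T))$ and its Legendrian mirror have
isomorphic graded contact homology algebras, but their DGAs are not
quasi-isomorphic.

{\rm (b)} Let $T_n$ be a connected sum of $n\geq2$ trefoils.  The knots
$W(T_n)$ all have isomorphic graded contact homology algebras, but
infinitely many of them are pairwise distinguished by linearized contact
homology.
\end{theorem}

We begin by recalling the DGA of a plat \cite{Ng2,Siv}.  It has a
generator of degree one for each right cusp $c_1,\ldots,c_m$, and a
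generator for each crossing, whose degree is the Maslov potential of the
upper left strand minus that of the lower left strand.  To each vertical
line we attach a strictly upper triangular matrix $D$, whose entry
$D_{ij}$ counts half-disks to the left of the line bounded by strands $i$
and $j$.  It satisfies $\d D=D^2$.  At the left end, the nonzero entries
are $D_{12}=t$ and $D_{2j-1,2j}=1$ for $j\geq2$.  At a crossing $b$ of type
$\sigma_k$, the matrices $D$ on the left and $D'$ on the right satisfy
\begin{equation}\label{rule}
\begin{aligned}
\d b&=D_{k,k+1}, & D'_{k,k+1}&=0,\\
D'_{ik}&=D_{i,k+1}+D_{ik}\,b,\quad & D'_{i,k+1}&=D_{ik} &&(i<k),\\
D'_{k+1,j}&=D_{kj}+b\,D_{k+1,j}, & D'_{kj}&=D_{k+1,j} &&(j>k+1),
\end{aligned}
\end{equation}
and their other entries agree.  At the right end, $\d c_j=1+D_{2j-1,2j}$.
Let $A^+(\Lambda)$ be the resulting DGA, freely generated by $t$, the
crossings, and the right cusps.  Inverting $t$ gives $\tA(\Lambda)$, and
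setting $t=1$ gives $A(\Lambda)$.

We write $*$ for the free product of algebras over $\F$.  A DGA of the
form $S*\F\langle a_i\rangle$ is {\it semi-free} over the sub-DGA $S$ if
the $a_i$ can be given positive integer weights so that $\d a_i$ is a sum
of words of smaller total weight than $a_i$; elements of $S$ have weight
zero.  The graded pieces of the weight filtration are sums of shifted
tensor powers of $S$.  Hence a quasi-isomorphism $S\to S'$ induces a
quasi-isomorphism $S*\F\langle a_i\rangle\to S'*\F\langle a_i\rangle$.  We
refer to this fact as {\it base change}.

\begin{lemma}\label{invert}
The inclusion $A^+(\Lambda)\to\tA(\Lambda)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Consider column vectors over $A^+=A^+(\Lambda)$, with differential $\d+D$.
The rule (\ref{rule}) says that $PD'=DP+\d P$, where $P$ is the identity
matrix with the block
$\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$ inserted in
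rows and columns $k,k+1$.  So this complex is independent of the vertical
line, up to isomorphism.  At the right end it is filtered by the cones of
the cycles $1+\d c_j$, and is therefore acyclic.  At the left end it has
the cone of $t$ as a summand.  It follows that $t$ is a unit in $H(A^+)$.

Now filter $\tA(\Lambda)$ by the number of letters of a word that lie in
$L\setminus\F[t]$.  The bottom term is $A^+$.  Each further quotient has
the form $A^+\otimes_{\F[t]}X$, where $X$ is a complex whose leftmost
tensor factor is $L/\F[t]$, so that $t$ acts on $X$ locally nilpotently.
Since $A^+$ is free as a right $\F[t]$-module and $t$ acts invertibly on
its homology, these quotients are acyclic by the K\"unneth formula.
\end{proof}

Next we construct a model for the DGA of the double.  Let
$S=R\oplus R\eta$ be the commutative DGA with $|\eta|=1$, $\eta^2=0$ and
$d\eta=f$.  The projection $S\to L$ is a quasi-isomorphism.  Given a DGA
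$(C,d)$ which is semi-free over $S$, let $B=B(C)$ be the free product of
$R$ with the free algebra on symbols $a^{ij}$ of degree $|a|+j-i$, where
$a$ runs over the generators of $C$ and $i,j\in\{1,2\}$.  A matrix in
$\Mat_2(B)$ has degree $n$ if its $(i,j)$ entry has degree $n+j-i$.  Write
$e_{ij}$ for the matrix units, put $\theta=e_{12}$, and define a graded
algebra map
\[
\Phi\colon C\to\Mat_2(B),\qquad \Phi(r)=rI\ \ (r\in R),\qquad
\Phi(\eta)=e_{21},\qquad \Phi(a)=(a^{ij}).
\]
Let $\d$ be the derivation of $B$ which vanishes on $R$ and satisfies,
entry by entry,
\begin{equation}\label{model}
\d\,\Phi(a)=\Phi(da)+f\theta\,\Phi(a)+\Phi(a)\,f\theta .
\end{equation}
For a matrix $g$, set $dg=\d g+f\theta g+gf\theta$.  Then $\Phi$ commutes
with $d$, and $d^2=\d^2$ on matrices, whence $\d^2=0$.

For a plat $\Lambda$, let $C_\Lambda$ be the semi-free DGA over $S$
obtained from $A^+(\Lambda)$ by substituting $p$ for $t$.  By base change
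and Lemma~\ref{invert}, both of the maps
$A^+(\Lambda)\to C_\Lambda\to\tA(\Lambda)$ are quasi-isomorphisms.

\begin{proposition}\label{double}
There is a quasi-isomorphism $A(W(\Lambda))\to B(C_\Lambda)$.
\end{proposition}

\begin{proof}
Group the strands of $W(\Lambda)$ in consecutive pairs, and divide its
matrices $D$ into $2\times2$ blocks.  Call the two crossings of the clasp
$p,q$ (these do not yet commute), and call the other crossings in the
first copy of $\omega$ $x_2,\ldots,x_m$.  After these crossings,
(\ref{rule}) shows that $D$ is the direct sum of
\[
\begin{pmatrix}(1+pq)\theta&pI\\0&(1+qp)\theta\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x_j\theta&I\\0&x_j\theta\end{pmatrix},\quad 2\leq j\leq m.
\]

Consider two adjacent pairs, with diagonal blocks $x\theta$ and
$x'\theta$ and off-diagonal block $Z$.  If they meet at a crossing $b$ of
$\Lambda$, label the four resulting crossings $b^{21},b^{11},b^{22},b^{12}$
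in order.  Four applications of (\ref{rule}) give
\begin{align*}
\d b^{21}&=Z_{21}, & \d b^{11}&=Z_{11}+xb^{21},\\
\d b^{22}&=Z_{22}+b^{21}x', & \d b^{12}&=Z_{12}+xb^{22}+b^{11}x'.
\end{align*}
They also show that the two diagonal blocks are exchanged, and that the
off-diagonal blocks change according to (\ref{rule}), with the matrix
$(b^{ij})$ in place of $b$.  Hence the off-diagonal blocks are always
obtained from the entries of the matrix $D$ of $\Lambda$ by substituting
$pI$ for $t$ and $(b^{ij})$ for $b$.

If instead the two pairs meet at a right cusp $c$ of $\Lambda$, we have one
crossing $c^{21}$ and two cusps $c^{11},c^{22}$, with
\[
\d c^{21}=Z_{21},\qquad \d c^{11}=1+Z_{11}+xc^{21},\qquad
\d c^{22}=1+Z_{22}+c^{21}x'.
\]
From $\d D=D^2$ we get $\d Z_{12}=xZ_{22}+Z_{11}x'$, and so
$\d(Z_{12}+xc^{22}+c^{11}x')=x+x'$.  We may therefore stabilize the DGA by
adding generators $c^{12}$ and $y_c$, with
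\[
\d c^{12}=y_c+Z_{12}+xc^{22}+c^{11}x',\qquad \d y_c=x+x'.
\]

The stabilized DGA is semi-free, on the $b^{ij}$ and $c^{ij}$, over the
sub-DGA $Q$ generated by $p$, $q$, the $x_j$ and the $y_c$.  Because
$\Lambda$ is connected, the pairs $\{x,x'\}$ at the right cusps are the
edges of a path which runs from $1+pq$ through all of the $x_j$ to $1+qp$.
Thus $Q$ is a stabilization of $\F\langle p,q,y\rangle$, where
$y=\sum y_c$ and $\d y=pq+qp$.  This is the standard Koszul resolution of
$R$.  It follows that the map $Q\to R$ sending $x_j$ to $f$ and $y_c$ to
$0$ is a quasi-isomorphism.  Base change along this map turns the formulas
above into (\ref{model}).
\end{proof}

Let $\delta\colon\Mat_2(B)\to B$ take the $(2,1)$ entry.  This is an
$R$-bilinear map of degree $-1$ which vanishes on $RI$, and
\begin{equation}\label{delta}
\d\,\delta(g)=\delta(dg),\qquad \delta(g\theta g')=\delta(g)\,\delta(g').
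\end{equation}
In view of Proposition~\ref{double}, Theorem~\ref{formula} is the case
$C=C_\Lambda$ of the next result.

\begin{proposition}\label{homology}
Let $C$ be semi-free over $S$.  Suppose that $L=H(S)\to H(C)$ is
injective, with cokernel $N$ torsion-free as a left $L$-module.  Then
$\delta\Phi$ induces an isomorphism of graded algebras
$\psi\colon\mathcal{T}(N)\to H(B(C))$.
\end{proposition}

\begin{proof}
The map $\delta\Phi$ induces an $R$-bimodule map $H(C)\to H(B)$ which
vanishes on $L$, and this defines $\psi$.

Put $E=\Mat_2(R)$ and $G=\Mat_2(B)$.  Then $G$ is the free product of $E$
with the free algebra on the matrices $\Phi(a)$, since both have the same
universal property.  The map $\Phi$ identifies $S$ with the lower
triangular matrices in $E$ having equal diagonal entries, and thereby
identifies $C$ with a sub-DGA of $G$.  We have
\[
E=S\oplus\theta S=S\oplus S\theta,\qquad \theta^2=0,\qquad d\theta=0,
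\qquad s\theta+\theta s\in S\quad(s\in S).
\]
The kernel of the surjection $\delta$ is $\theta G+G\theta$.  Therefore, if
$U$ is the span of the generators $a$, then $\delta$ gives a vector space
decomposition
\begin{equation}\label{words}
B\cong R\oplus\bigoplus_{\ell\geq0}
S\otimes U\otimes(E\otimes U)^{\otimes\ell}\otimes S .
\end{equation}

Let $F_0=R$.  For $n\geq1$, let $F_n$ be the span of the elements
$\delta(w_1\theta w_2\theta\cdots\theta w_j)$ with $w_i\in C$ and
$j\leq n$.  By (\ref{delta}) these are subcomplexes, and
$F_0=\delta(S)\subset F_1$.  In terms of (\ref{words}), $F_n$ is spanned by
$R$ and the tensors in which at most $n-1$ of the factors from $E$ lie in
$\theta S$, the rest lying in $S$.  So the $F_n$ exhaust $B$, and
\[
(C/S)^{\otimes_Sn}\longrightarrow F_n/F_{n-1},\qquad
w_1\otimes\cdots\otimes w_n\longmapsto\delta(w_1\theta\cdots\theta w_n),
\]
is an isomorphism of complexes, of degree $-n$.  (It is well defined
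because $s\theta+\theta s\in S$, and because the image lies in $F_{n-1}$
whenever some $w_i$ lies in $S$.)

Let $C_L$ be obtained from $C$ by base change along $S\to L$.  The weight
filtration shows that $(C/S)^{\otimes_Sn}\to(C_L/L)^{\otimes_Ln}$ is a
quasi-isomorphism.  Now $C_L/L$ is a complex of free left modules over the
principal ideal domain $L$, and its homology $N$ is flat.  By the
K\"unneth formula,
\[
H(F_n/F_{n-1})\cong N^{\otimes_Ln}.
\]
If $w_1,\ldots,w_n$ are cycles in $C$, then by (\ref{delta}) the class
$[w_1]\otimes\cdots\otimes[w_n]$ lifts to the cycle
$\delta(w_1)\cdots\delta(w_n)$ in $F_n$.  These lifts define a section of
$H(F_n)\to H(F_n/F_{n-1})$, so that
$H(F_n)=H(F_{n-1})\oplus N^{\otimes_Ln}$.  Passing to the limit, we see
that $\psi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
The DGA $\tA(T)$ has three crossings $b_1,b_2,b_3$, which are cycles of
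degree zero, and
\[
\d c_1=1+t(b_1+b_3+b_1b_2b_3),\qquad \d c_2=1+b_1+b_3+b_3b_2b_1.
\]
Let $\Pi$ be the integral Heisenberg group, generated by $u$ and $v$ with
$t=vuv^{-1}u^{-1}$ central.  Define a map $\tA(T)\to\F[\Pi]$ by
\begin{equation}\label{heis}
t\mapsto t,\quad b_1\mapsto u,\quad b_2\mapsto(1+v)u^{-1},\quad
b_3\mapsto(1+u)v^{-1},\quad c_j\mapsto0.
\end{equation}
It sends $1+b_2b_1$ to $v$ and $1+b_1b_2$ to $uvu^{-1}$, and therefore
kills $\d c_1$ and $\d c_2$.  By adjoining generators in countably many
stages, we can factor the resulting DGA map $C_T\to\F[\Pi]$ as
$C_T\subset C'\to\F[\Pi]$, with $C'$ semi-free over $S$ and the second map
a quasi-isomorphism.

The module $N=\F[\Pi]/L$ is free over $L$, with basis $u^iv^j$ for
$(i,j)\neq(0,0)$.  Proposition~\ref{homology} applies to $C'$, and we
obtain algebra maps
\[
H_*(W(T))\cong H(B(C_T))\to H(B(C'))\cong\mathcal{T}(N)\to R\oplus N,
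\]
where $N$ has square zero in the last algebra.  The class of
$\delta\Phi(b_1^n)$ is sent to $u^n\in N$.  Since $t$ is central in $\Pi$,
any finitely generated subalgebra of $R\oplus N$ is contained in
$R\oplus N_0$ for some finitely generated $L$-submodule $N_0$.  No such
$N_0$ contains all of the $u^n$, and so $H_*(W(T))$ is not finitely
generated.

Finally, $A(W(T))$ is semi-free over $\F$, hence cofibrant.  If it were
formal, there would be a quasi-isomorphism $A(W(T))\to H_*(W(T))$.  This
map would be surjective, which is impossible because $A(W(T))$ is finitely
generated.
\end{proof}

The failure of finite generation is not caused by setting the base point
variable of $W(T)$ equal to $1$.  Put a base point at the top right cusp,
so that only $\d c_1^{11}$ changes, and stabilize at $c_2$ as above.  Then
$\d y_{c_2}=1+qp+x_2$, and the matrix $g=(b_1^{ij})(I+y_{c_2}\theta)$
satisfies $\d g=Yg+gY$ with $Y=(1+qp)\theta$.  The $(2,1)$ entries of the
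$g^n$ are cycles which map to $\delta\Phi(b_1^n)$, so $\tH(W(T))$ is not
finitely generated either.

To prove Theorem~\ref{mirror}, we need to know the bimodule $N$ for
connected sums.

\begin{lemma}\label{sum}
There is a quasi-isomorphism
$\tA(\Lambda\#\Lambda')\to\tA(\Lambda)*\tA(\Lambda')$ which sends $t$ to
$t_\Lambda t_{\Lambda'}^{\pm1}$, where $t_\Lambda$ and $t_{\Lambda'}$ are
the base point variables of the two factors.
\end{lemma}

\begin{proof}
Let $e$ be the new crossing.  By (\ref{rule}), the generators of $\Lambda'$
together with $e$ form a copy of $A^+(\Lambda')$, with $e=t_{\Lambda'}$.
The generators of $\Lambda$ have the differential of $\Lambda$ with two base
points: $t$ at the first left cusp and $e$ at the last.  By
Lemma~\ref{invert} and base change, inverting $e$ is a quasi-isomorphism.
Sliding the base point $e$ through a crossing $a$ of the Lagrangian
projection changes the differential by the automorphism that multiplies
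$a$ on one side by $e^{\pm1}$ \cite{NR}.  We slide it along $\Lambda$ until
it is next to $t$.  The generators of $\Lambda$ then have the differential
of $\tA(\Lambda)$, with $t_\Lambda=te^{\pm1}$.
\end{proof}

\begin{lemma}\label{free}
Let $\Lambda$ be an iterated connected sum of knots with $\tH\neq0$, at
least two of which are $T$.  Let $\Gamma\subset\Z$ be the monoid generated
by the degrees in which the summands have nonzero $\tH$.  Then $L$ injects
into $\tH(\Lambda)$, and the cokernel is a free $L$-bimodule, with a
countable infinity of generators in each degree in $\Gamma$ and none in
other degrees.  Consequently
\begin{equation}\label{presentation}
H_*(W(\Lambda))\cong
\bigl(R*\F\langle z_{d,i}:d\in\Gamma,\ i\geq1\rangle\bigr)\big/
(fz_{d,i},\ z_{d,i}f),\qquad |z_{d,i}|=d-1.
\end{equation}
\end{lemma}

\begin{proof}
Over a field, homology commutes with free products.  So by
Lemma~\ref{sum}, $\tH(\Lambda)=P_1*P_0*P_2$, where $P_1$ and $P_2$ come
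from two trefoil summands and $P_0\neq0$ comes from the others.  By
(\ref{heis}), the base point variables $t_1,t_2$ of the two trefoils
generate Laurent polynomial rings $L_i\subset P_i$.  The element $t$ is a
product of units from $P_0$, one factor $t_1^{\pm1}$, and one factor
$t_2^{\pm1}$.  Hence the subalgebra $Q=L_1*P_0*L_2$ can also be written as
\[
Q=L*P_0*L_2=L_1*P_0*L.
\]
In particular, $L$ injects.  Using bases of reduced words in the last two
free products, we see that $Q$ is free as an $(L,L_i)$-bimodule, on the
words that do not begin in $L$ or end in $L_i$.  Likewise $Q$ is free as an
$(L_i,L)$-bimodule, and $Q/L$ is free as an $L$-bimodule.

Filter $\tH(\Lambda)$ by the number of letters lying in
$P_1\setminus L_1$ or $P_2\setminus L_2$.  This is a filtration by
$Q$-bimodules, with bottom term $Q$.  Cutting a reduced word before the
first such letter and after the last shows that each further quotient has
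the form
\[
\bigoplus_{i,j\in\{1,2\}}Q\otimes_{L_i}X_{ij}\otimes_{L_j}Q
\]
for some graded bimodules $X_{ij}$.  By the previous paragraph, this is a
free $L$-bimodule, whatever the $X_{ij}$ may be.  So $\tH(\Lambda)/L$ is
free.

A basis word of $Q/L$, or of the $(L,L_i)$-bimodule $Q$, remains a basis
word when we prefix $t_it$ to it, for the appropriate $i$.  Thus every
degree that occurs among the free generators occurs infinitely often.  The
degrees that occur are those in which $\tH(\Lambda)/L$ is nonzero, namely
the elements of $\Gamma$.  Now (\ref{presentation}) follows from
Theorem~\ref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mirror}]
(a) Label the crossings of $K$ by $b_1,\ldots,b_{12}$, and give the strands
at the left end the Maslov potentials $1,0,1,0,1,0$.  From (\ref{rule}) we
find that in $\tA(K)$,
\begin{equation}\label{onesided}
|b_1|=-1,\qquad |b_4|=1,\qquad \d b_1=\d b_4=0,\qquad \d c_3=1+b_4b_1.
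\end{equation}
As in \cite{Ng1}, let $J=\F\langle\alpha,\beta\rangle/(1+\beta\alpha)$, with
$|\alpha|=-1$, $|\beta|=1$ and zero differential.  It has a basis
$\alpha^i\beta^j$, $i,j\geq0$.  Define $\rho\colon\tA(K)\to J$ by
$\rho(t)=1$, $\rho(c_j)=0$, and the following table.  The last two columns
list the positions of all nonzero entries of $\rho(D)$ just after each
crossing.
\[
\begin{array}{c|c|r|c|l|l}
n&\text{type}&|b_n|&\rho(b_n)&\text{entries equal to }1&
\text{entries equal to }\alpha\\ \hline
1&\sigma_2&-1&\alpha&13,\ 24,\ 56&12,\ 34\\
2&\sigma_4&-1&0&13,\ 25,\ 46&12,\ 35\\
3&\sigma_3&-1&0&14,\ 25,\ 36&12,\ 45\\
4&\sigma_3&1&\beta&13,\ 25,\ 45,\ 46&12,\ 35\\
5&\sigma_5&0&1&13,\ 25,\ 26,\ 46&12,\ 35,\ 36\\
6&\sigma_4&1&0&13,\ 24,\ 26,\ 56&12,\ 34,\ 36\\
7&\sigma_2&1&0&12,\ 34,\ 36,\ 56&13,\ 24,\ 26\\
8&\sigma_2&-1&\alpha&13,\ 24,\ 26,\ 56&\\
9&\sigma_1&0&0&14,\ 16,\ 23,\ 56&\\
10&\sigma_1&0&1&13,\ 23,\ 24,\ 26,\ 56&\\
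11&\sigma_1&0&1&13,\ 14,\ 16,\ 24,\ 26,\ 56&\\
12&\sigma_2&1&0&12,\ 14,\ 16,\ 34,\ 36,\ 56&
\end{array}
\]
The $(k,k+1)$ entry vanishes before each $\sigma_k$, and the entries
$12,34,56$ equal $1$ at the end.  So $\rho$ is a DGA map, and
$\tH(K)\neq0$.

Let $\Lambda=T\#(K\#T)$ and $B=B(C_\Lambda)$.  The algebra
$H_*(W(\Lambda))$ is given by (\ref{presentation}), and this presentation
is preserved by reversing words.  Hence it is isomorphic to its opposite,
which is $H_*(M(W(\Lambda)))$.  It remains to show that $B$ is not
quasi-isomorphic to its opposite.  Consider the following property of a
DGA:
\begin{itemize}
\item[$(\dagger)$] if $X$ is a left DG module whose homology is bounded
below, then every homology class of nonzero degree acts as zero on $H(X)$.
\end{itemize}
This is invariant under quasi-isomorphism, since restriction along a
quasi-isomorphism is an equivalence of derived categories.

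We claim that $B$ satisfies $(\dagger)$.  Given $X$, the column vectors
$X^2$ with differential $\d+f\theta$ form a left DG module over
$(\Mat_2(B),d)$, and hence over $C_\Lambda$.  As a complex this is the cone
of $f\colon X\to X$, so its homology is bounded below.  By
(\ref{onesided}), the class $b_1\in H(C_\Lambda)$ acts injectively on that
homology while lowering degree.  The homology must therefore vanish, and
$f$ acts bijectively on $H(X)$.  Since $z_{d,i}f=0$, each $z_{d,i}$ acts as
zero.  Every class of nonzero degree lies in the ideal generated by the
$z_{d,i}$, and the claim follows.

On the other hand, $\tA(T)$ has an augmentation sending $t$ and $b_1$ to
$1$ and the other generators to $0$.  Combining it with $\rho$ by
Lemma~\ref{sum}, we get a DGA map $\rho\colon A^+(\Lambda)\to J$ with
$\rho(t)=1$.  By Lemma~\ref{invert}, the class $b_4^2$ is represented by a
cycle $w\in A^+(\Lambda)$, and $\rho(w)=\beta^2$.  Define $B\to J$ by
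$p,q\mapsto1$ and
\[
(a^{ij})\longmapsto
\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}
\begin{pmatrix}\rho(a)&0\\0&\rho(a)\end{pmatrix}
\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}^{-1}
=\begin{pmatrix}\rho(a)&0\\ \alpha\rho(a)+\rho(a)\alpha&\rho(a)\end{pmatrix}.
\]
Since $f$ is sent to $0$, this is a DGA map by (\ref{model}).  It sends the
degree one cycle $\delta\Phi(w)$ to $\alpha\beta^2+\beta$.  The right module
$J/\alpha J$ has basis $1,\beta,\beta^2,\ldots$, so it is bounded below, and
in it $1\cdot(\alpha\beta^2+\beta)=\beta\neq0$.  Thus the opposite of $B$
does not satisfy $(\dagger)$.

(b) The monoid $\Gamma$ is the same for all $T_n$, so the homology algebras
are isomorphic by (\ref{presentation}).  The plat $T_n$ has $2n$ right
cusps and $4n-1$ crossings, and all of the crossings are cycles of degree
zero.  By Lemma~\ref{sum} it has an augmentation $\varepsilon$ with
$\varepsilon(t)=1$.  Sending $p,q$ to $1$ and $(a^{ij})$ to
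$\varepsilon(a)I$ gives an augmentation of $B(C_{T_n})$, and hence of
$A(W(T_n))$.

The generators of $A(W(T_n))$ of negative degree are the $4n-1$ crossings
$b^{21}$, which have degree $-1$.  In degree zero, $p$, $q$ and the $x_j$
are cycles.  The differentials $\d b^{11}=xb^{21}$ and $\d b^{22}=b^{21}x'$
have zero linear part, because $x$, $x'$ and $b^{21}$ all augment to zero.
This leaves only the $2n$ generators $c^{21}$, and so the linearized
homology has dimension at least $2n-1$ in degree $-1$.  Each knot has only
finitely many augmentations, and the result follows.
\end{proof}

\section*{Acknowledgments}

The use of a one-sided inverse, and of the algebra $J$, to detect mirrors
is taken from \cite{Ng1}, and the plat $K$ is modelled on the example
given there.  The half-disk matrices come from \cite{Siv}.  The matrix
form (\ref{model}) of the differential follows the descriptions of
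satellites and parallel copies in \cite{NR,NRSSZ}.

\end{document}
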